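# Probability Flow Denoising Is Never Worse Than Posterior Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusion model can turn a noisy observation into a realistic reconstruction in two ways: by sampling from the posterior, or by following the deterministic probability flow. The error of the first is exactly twice the Bayes risk. The error of the second has been understood only for Gaussian or product priors, or for smooth priors as the noise vanishes. We prove that the flow has mean squared error at most twice the Bayes risk for every prior, dimension and noise level. The inequality is strict unless the prior is a point mass, and the constant is optimal. The comparison extends to early stopping and to samplers with intermediate amounts of randomness, and it improves to a sharp finite-noise bound for smooth priors. We then consider nonlinear features of the signal, for which no universal constant exists. The flow recovers every feature with error at most $(1/4+o(1))\log(1/\delta)$ times the Bayes risk at a noise variance larger by the factor $1+\delta$, and the constant $1/4$ is exact. A critical-window bound for deterministic samplers follows for arbitrary mixtures.

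## 1 Introduction

Denoising under the requirement that the estimate look like a real signal is a basic problem in image restoration and lossy compression. A signal $\theta\in\mathbb R^n$ is drawn from a prior $\mu$, and one observes $Y_t=\theta+\sqrt t\,Z$, where $Z\sim N(0,I_n)$ is independent of $\theta$. Write $\phi_t$ for the $N(0,tI_n)$ density, $p_t=\mu*\phi_t$, and
$$m_t(y)=\mathbb E[\theta\mid Y_t=y],\qquad M(t)=\mathbb E|\theta-m_t(Y_t)|^2 .$$
The posterior mean is too concentrated to have law $\mu$. A posterior draw has law $\mu$, at the price of risk $2M(t)$ (Blau and Michaeli, 2018).

Diffusion models offer a second estimator with law $\mu$. Starting from $X_t=Y_t$, solve the *probability flow* equation (Song, Sohl-Dickstein et al., 2021)
$$\frac{dX_s}{ds}=v_s(X_s),\qquad v_s(y)=-\tfrac12\nabla\log p_s(y)=\frac{y-m_s(y)}{2s},\tag{1.1}$$
backward to $s=0$, and report $X_0$. This is the continuous-time DDIM sampler (Song, Meng and Ermon, 2021). Variance-preserving diffusions and flow matching from an independent Gaussian source give the same estimator after rescaling. Its risk is
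$$D(t)=\mathbb E|\theta-X_0|^2 .$$
The flow is a standard decoder in diffusion-based compression (Yang and Mandt, 2026). However, it uses the observation only as an initial condition, and nothing in its definition keeps $X_0$ close to $\theta$.

The closest earlier work is Theis et al. (2022), who compared the two reconstructions. They computed both risks for Gaussian priors. For smooth densities with finite Fisher information, they proved that the flow halves the error of posterior sampling as $t\to0$. For rotations of smooth product densities, they proved that it is optimal among estimators with law $\mu$. The comparison for a general prior at a fixed noise level was left unresolved. Recent analyses of related flow denoisers also establish their optimality guarantees for Gaussian priors (Wang, Bi and Zhang, 2026; Zilberstein, Mardani and Segarra, 2026).

Other deterministic estimators are known to meet the benchmark $2M(t)$. The best estimator with law $\mu$ transports the law of the posterior mean optimally to $\mu$ (Freirich, Michaeli and Meir, 2021; García Trillos and Sen, 2024). Ohayon, Michaeli and Elad (2025) attain the benchmark with a rectified flow from the posterior mean to the signal, assuming that flow is well posed. Both constructions require a new transport for each noise level, and their proofs compare its cost with that of a given coupling. The flow (1.1) is built from the score alone, and it is not an optimal transport in general (Lavenant and Santambrogio, 2022).

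Our first result settles the comparison: $D(t)\le 2M(t)$ for every prior, with no assumption on moments, smoothness or support. It rests on an exact formula for the risk as a trace of two matrices, the posterior covariance and the Jacobian of the flow in the direction of *increasing* noise. The denoising map may be discontinuous, but this Jacobian is bounded for every prior. The formula also handles early stopping, smooth priors and partially stochastic samplers.

Our second result concerns features $h(\theta)$, such as class labels. Which features survive noising and regeneration is the subject of the theory of critical windows. Li and Chen (2024) developed it for the reverse stochastic differential equation (SDE) and mixtures of strongly log-concave laws. Li, Karan and Chen (2025) removed log-concavity for stochastic localization samplers. Li and Chen note that the question is also meaningful for deterministic samplers. We show that the flow preserves every feature that can be recovered at a slightly higher noise level, and we determine the exact worst-case loss.

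Section 2 treats quadratic loss, Section 3 treats nonlinear features, and Section 4 concludes. All proofs are in the appendices.

## 2 Flow Denoising under Quadratic Loss

Let $\mu$ be any Borel probability measure on $\mathbb R^n$. Then $M(t)\le nt$ is finite. Appendix A shows that (1.1) defines diffeomorphisms $\Phi_{s,u}$ carrying $p_s$ to $p_u$ for all $s,u>0$. It also shows that $X_0=\lim_{s\downarrow0}X_s$ exists almost surely and has law $\mu$.

In practice the flow is often stopped at a small time $r$ and followed by one application of the denoiser. We therefore study
$$D(r,t)=\mathbb E|\theta-m_r(X_r)|^2,\qquad 0\le r\le t,$$
with the conventions $m_0(x)=x$ and $M(0)=0$. Thus $D(0,t)=D(t)$.

### 2.1 A Risk Identity

Let $J_s=\nabla\Phi_{s,t}(X_s)$ be the Jacobian of the flow from time $s$ up to time $t$, and define
$$q(s)=\mathbb E\,\mathrm{tr}\{\nabla m_t(Y_t)\,J_s\}.\tag{2.1}$$
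Since $\nabla m_t=\mathrm{Cov}(\theta\mid Y_t)/t$, we have $q(t)=M(t)/t$. The next lemma limits how much $q$ can grow as $s$ decreases.

**Lemma 2.1** (Expansion of the flow). *For $0<s<t$, the operator norm of $\nabla\Phi_{s,t}$ is everywhere at most $\sqrt{t/s}$, and*
$$q(s)\le M(t)/\sqrt{st}.$$
*The last inequality is strict unless $\mu$ is a point mass.*

*Proof.* See Appendix B.1.

The Lipschitz estimate is an instance of the method of Kim and Milman (2012), which converts Hessian bounds along a heat flow into bounds on the flow map; see also Mikulincer and Shenfeld (2023). The new ingredient is its connection with the risk.

**Lemma 2.2** (Risk identity). *For $0<r\le t$,*
$$D(r,t)=\int_r^t q(s)\,ds+2rq(r)-M(r),\qquad D(t)=\int_0^t q(s)\,ds.\tag{2.2}$$

*Proof.* See Appendix B.2.

### 2.2 Comparison with Posterior Sampling

Couple the observations as $Y_s=\theta+B_s$, with $B$ a Brownian motion. The stochastic counterpart of $X_r$ is a draw from the law of $Y_r$ given $Y_t$. Applying $m_r$ to that draw gives risk
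$$M(t)+\mathbb E|m_r(Y_r)-m_t(Y_t)|^2=2M(t)-M(r).$$
Our main theorem states that the flow does at least as well at every stopping level.

**Theorem 2.1.** *For every $n$, every prior $\mu$ on $\mathbb R^n$, and all $0\le r<t$,*
$$M(t)\le D(r,t)\le 2M(t)-M(r).$$
*In particular, $D(t)\le 2M(t)$. The upper bound is strict unless $\mu$ is a point mass.*

*Proof.* See Appendix B.3.

**Remark 2.1.** In the compression scheme of Theis et al. (2022), both decoders receive the same message and both have output law $\mu$. The flow decoder therefore has strictly smaller distortion at every rate, for every nondegenerate source.

**Remark 2.2.** Theorem 2.1 also covers the average denoisers of Zilberstein, Mardani and Segarra (2026). In our parametrization, these are
$$\frac{\sqrt t\,X_r-\sqrt r\,X_t}{\sqrt t-\sqrt r}=\frac{\int_r^t m_s(X_s)\,s^{-3/2}ds}{\int_r^t s^{-3/2}ds},\qquad 0<r<t,$$
where the equality follows from (1.1). By Jensen's inequality and the monotonicity of $M$, their risk is at most $2M(t)-M(r)$ for every prior.

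A smooth prior limits the expansion of the flow further, which gives a smaller constant.

**Theorem 2.2.** *Suppose that $\mu$ has density $e^{-V}$, where $L|x|^2/2-V(x)$ is convex for some $L>0$. Then*
$$D(t)\le\frac{2M(t)}{1+(1+Lt)^{-1/2}}\le\Big(1+\frac{Lt}4\Big)M(t).$$
*The first inequality is an equality for $\mu=N(0,L^{-1}I_n)$.*

*Proof.* See Appendix B.4.

**Remark 2.3.** The assumption holds with $L=\sigma^{-2}$ for any law convolved with $N(0,\sigma^2I_n)$, however multimodal. For such priors, Theorem 2.2 is a dimension-free, finite-noise version of the halving result of Theis et al. (2022). Letting $Lt\to\infty$ in the Gaussian case shows that the constant 2 in Theorem 2.1 is optimal in every dimension.

### 2.3 Partially Stochastic Samplers

For a measurable schedule $\lambda:(0,t]\to[0,1]$, consider
$$d\tilde X_s=(1-\lambda_s^2)\,v_s(\tilde X_s)\,ds+\lambda_s\,dB_s,\qquad \tilde X_s\sim p_s .\tag{2.3}$$
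The $\lambda$-sampler draws from the law of $\tilde X_0$ given $\tilde X_t=Y_t$, using fresh randomness. Read backward in time, (2.3) is the usual reverse SDE with noise coefficient $\lambda_s$ (Anderson, 1982). The choice $\lambda\equiv0$ gives the flow, and $\lambda\equiv1$ gives posterior sampling. A constant $\lambda$ corresponds to the parameter $\eta$ of DDIM. Let $D_\lambda(t)$ denote the risk of this sampler.

**Theorem 2.3.** *If $\mu$ has a finite second moment, then $D_\lambda(t)\le2M(t)$ for every schedule $\lambda$. Equality holds if and only if $\mu$ is a point mass or $\lambda=1$ almost everywhere.*

*Proof.* See Appendix B.5.

Posterior sampling is thus the worst member of this family. In the proof, injected noise increases the weight on the trace term (2.1) and decreases the possible expansion of the flow. The two effects cancel exactly in the upper bound.

## 3 Recovery of Nonlinear Features

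For $h\in L^2(\mu;\mathbb R^d)$, define
$$M_h(t)=\mathbb E\big|h(\theta)-\mathbb E[h(\theta)\mid Y_t]\big|^2,\qquad D_h(t)=\mathbb E|h(\theta)-h(X_0)|^2 .$$
Applying $h$ to a posterior draw gives risk $2M_h(t)$ for every $h$. The argument of Section 2 is specific to $h(\theta)=\theta$, because it needs the Jacobian of the Bayes estimator to be positive semidefinite.

### 3.1 The Exact Price of Determinism

A dimension-free comparison still holds if the Bayes estimator is given slightly noisier data. Let
$$c(\delta)=\Big(3+\tfrac12\sqrt{\log(1+1/\delta)}\Big)^2 .$$

**Theorem 3.1.** *For every $n$, every prior $\mu$, every $h\in L^2(\mu;\mathbb R^d)$, and all $t,\delta>0$,*
$$D_h(t)\le c(\delta)\,M_h\big((1+\delta)t\big).$$

*Proof.* See Appendix C.1.

The logarithm cannot be removed, and its coefficient cannot be lowered.

**Theorem 3.2.** *For every $t>0$, as $\delta\downarrow0$,*
$$\sup_{n,\mu,h}\frac{D_h(t)}{M_h((1+\delta)t)}=\Big(\frac14+o(1)\Big)\log\frac1\delta ,$$
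*where the supremum is over features that are not $\mu$-almost surely constant. Compactly supported priors and bounded smooth scalar features suffice for the lower bound.*

*Proof.* See Appendix D.

**Remark 3.1.** Since $M_h$ is nondecreasing, $D_h(t)/M_h(t)$ is unbounded over priors and features. Theorem 2.1 therefore has no analogue for general features, with any constant.

For the upper bound, we extend the Bayes estimator to lower noise levels by the heat equation and control its change along the flow. For the lower bound, we build a prior whose Fourier coefficients are resolved at many different speeds. Posterior sampling makes uncorrelated corrections at these speeds. The flow reuses a single residual, so its corrections accumulate.

### 3.2 Critical Windows

Let $\mu=w\mu_1+(1-w)\mu_2$ be any mixture, with $0<w<1$. The Bayes error for identifying the component from $Y_\tau$ is
$$e(\tau)=\int\min\{w\,\mu_1*\phi_\tau,\ (1-w)\,\mu_2*\phi_\tau\}.$$

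**Corollary 3.1.** *Draw a signal from any law $\mu_0$, add $N(0,tI_n)$ noise, and run the flow of $\mu$ back to time zero. The law $\nu$ of the output satisfies, for every $\delta>0$,*
$$\mathrm{TV}(\nu,\mu_1)\le \mathrm{TV}(\mu_0*\phi_t,\mu_1*\phi_t)+\frac{1+c(\delta)}{w}\,e\big((1+\delta)t\big).$$

*Proof.* See Appendix C.2.

The two terms mark the two ends of a window of the kind studied by Li and Chen (2024). The noise must be large enough to confuse $\mu_0$ with $\mu_1$, and small enough to keep $\mu_1$ apart from $\mu_2$. Within that window, the deterministic sampler approximately regenerates $\mu_1$.

## 4 Concluding Remarks

Under quadratic loss, replacing posterior sampling by the probability flow never increases the risk. For general features it can increase the risk, and we have found the worst-case factor to first order.

All results assume the exact score and continuous time. They do not control discretization or score estimation error. The lower bound in Theorem 3.2 uses very large dimensions, and we have not determined the worst-case factor when the dimension is fixed.

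## Appendix A. Basic Properties of the Flow

We write $\|U\|_2=(\mathbb E|U|^2)^{1/2}$ for a random vector $U$. Every posterior has finite moments of all orders, and differentiation under the integral gives
$$\nabla m_s(y)=\frac{\mathrm{Cov}(\theta\mid Y_s=y)}s,\qquad v_s(Y_s)=\frac{\mathbb E[Z\mid Y_s]}{2\sqrt s}.$$
Consequently,
$$M(s)=s\,\mathbb E\,\mathrm{tr}\nabla m_s(Y_s),\qquad \mathbb E|Y_s-m_s(Y_s)|^2=ns-M(s),\qquad \|v_s(Y_s)\|_2\le\tfrac12\sqrt{n/s}.\tag{A.1}$$
Let $E$ be the linear space parallel to the affine hull of the support of $\mu$. Each posterior is equivalent to $\mu$. Hence $\nabla m_s(y)$ is positive definite on $E$ and zero on $E^\perp$.

**Existence.** Choose $R$ such that $b=\mu\{|x|\le R\}>0$. The relative entropy of the posterior with respect to $\mu$ is nonnegative, which gives
$$\frac{\mathbb E[|y-\theta|^2\mid Y_s=y]}{2s}\le-\log\int e^{-|y-x|^2/2s}\mu(dx)\le\frac{(|y|+R)^2}{2s}+\log\frac1b .$$
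So the smooth field $v_s$ grows at most linearly, locally uniformly in $s>0$. Its flow $\Phi_{s,u}$ is therefore defined globally in both time directions.

Since $\partial_sp_s=\frac12\Delta p_s=-\mathrm{div}(p_sv_s)$, Liouville's formula shows that $\Phi_{s,u}$ carries $p_s$ to $p_u$. Thus $X_s\sim p_s$. By (A.1), $\int_0^t|v_s(X_s)|ds$ is finite almost surely. Hence $X_0$ exists, has law $\mu$, and satisfies $\|X_r-X_0\|_2\le\sqrt{nr}$.

**Integration by parts.** Let $F:\mathbb R^n\to\mathbb R^n$ be $C^1$, with $F(Y_s)\in L^2$ and $\mathrm{div}F(Y_s)\in L^1$. Then
$$2\,\mathbb E\langle F(Y_s),v_s(Y_s)\rangle=\mathbb E\,\mathrm{div}F(Y_s).\tag{A.2}$$
To see this, multiply $F$ by a smooth cutoff $\chi(\cdot/R)$, integrate by parts, and let $R\to\infty$ using dominated convergence.

## Appendix B. Proofs for Section 2

### B.1 Proof of Lemma 2.1

Fix $x$ and a vector $\xi$. Put $x_u=\Phi_{s,u}(x)$ and $\xi_u=\nabla\Phi_{s,u}(x)\xi$. Since $\nabla v_u=(I-\nabla m_u)/(2u)$,
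$$\frac d{du}|\xi_u|^2=\frac{|\xi_u|^2-\langle\nabla m_u(x_u)\xi_u,\xi_u\rangle}{u}\le\frac{|\xi_u|^2}u.\tag{B.1}$$
Hence $|\xi_t|\le\sqrt{t/s}\,|\xi|$. If $\xi\in E\setminus\{0\}$, the inequality in (B.1) is strict near $u=s$, so $|\xi_t|<\sqrt{t/s}\,|\xi|$.

Write $\nabla m_t(Y_t)=\sum_i a_i\xi_i\xi_i^\top$, where $a_i>0$ and $(\xi_i)$ is an orthonormal basis of $E$. Then
$$|\mathrm{tr}\{\nabla m_t(Y_t)J_s\}|\le\sum_ia_i|J_s\xi_i|\le\sqrt{t/s}\;\mathrm{tr}\nabla m_t(Y_t).\tag{B.2}$$
The last inequality is strict if $E\ne\{0\}$. Take expectations and use (A.1). ∎

### B.2 Proof of Lemma 2.2

Let $\bar\theta=m_t(Y_t)$ and $G_s(x)=x-m_t(\Phi_{s,t}(x))$. Then
$$G_s(X_s)=X_s-\bar\theta=(X_s-Y_t)+(Y_t-\bar\theta)$$
is square integrable. Moreover, $\mathrm{div}G_s(X_s)=n-\mathrm{tr}\{\nabla m_t(Y_t)J_s\}$ is integrable by (B.2). Since $X_s\sim p_s$, (A.2) gives
$$2\,\mathbb E\langle X_s-\bar\theta,v_s(X_s)\rangle=n-q(s).\tag{B.3}$$
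The left side is the derivative of $\mathbb E|X_s-\bar\theta|^2$, whose value at $s=t$ is $nt-M(t)$. Therefore
$$\mathbb E|X_r-\bar\theta|^2=nr-M(t)+\int_r^tq(s)\,ds.\tag{B.4}$$

Next use $m_r(X_r)=X_r-2rv_r(X_r)$. Expanding the square and applying (A.1), (B.3) and (B.4),
$$\begin{aligned}\mathbb E|m_r(X_r)-\bar\theta|^2&=\mathbb E|X_r-\bar\theta|^2-2r\{n-q(r)\}+nr-M(r)\\&=\int_r^tq(s)\,ds+2rq(r)-M(r)-M(t).\end{aligned}$$
Because $X_r$ is a function of $Y_t$, for $0\le r\le t$ we have
$$D(r,t)=M(t)+\mathbb E|m_r(X_r)-\bar\theta|^2.\tag{B.5}$$
This proves the first identity in (2.2). For the second, let $r\downarrow0$ in (B.4) and use (B.5) with $r=0$. ∎

### B.3 Proof of Theorem 2.1

The lower bound follows from (B.5). For $r>0$, Lemmas 2.1 and 2.2 give
$$D(r,t)\le 2M(t)\big(1-\sqrt{r/t}\big)+2M(t)\sqrt{r/t}-M(r)=2M(t)-M(r).$$
For $r=0$, they give $D(t)\le M(t)\int_0^t(st)^{-1/2}ds=2M(t)$. Both inequalities are strict unless $\mu$ is a point mass. ∎

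### B.4 Proof of Theorem 2.2

The posterior at noise level $u$ has density $e^{-U}$, where $\beta|x|^2/2-U(x)$ is convex and $\beta=L+1/u$. Its covariance is at least $\beta^{-1}I$. This is the Cramér–Rao inequality, and it can be checked without differentiating $U$, as follows.

Let $\Lambda(a)=\log\int e^{\langle a,x\rangle-U(x)}dx$. Shift $x$ by $\pm a/\beta$ in $\Lambda(\pm a)$, and use $U(x+b)+U(x-b)\le2U(x)+\beta|b|^2$. The Cauchy–Schwarz inequality then gives $\Lambda(a)+\Lambda(-a)\ge|a|^2/\beta$. Letting $a\to0$ proves the claim.

Hence $\nabla m_u\succeq(1+Lu)^{-1}I$, and (B.1) improves to
$$\frac d{du}|\xi_u|^2\le \frac{L}{1+Lu}|\xi_u|^2 .$$
The operator norm of $J_s$ is therefore at most $\sqrt{(1+Lt)/(1+Ls)}$. Arguing as in (B.2) and applying (2.2),
$$D(t)\le\frac{M(t)}t\int_0^t\sqrt{\frac{1+Lt}{1+Ls}}\,ds=\frac{2M(t)}{1+(1+Lt)^{-1/2}} .$$
The coefficient of $M(t)$ equals $1+Lt/(1+\sqrt{1+Lt})^2$, which is at most $1+Lt/4$. For $\mu=N(0,L^{-1}I_n)$, we have $\nabla m_u=(1+Lu)^{-1}I$, so the displayed bound is attained. ∎

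### B.5 Proof of Theorem 2.3

**The process.** The superposition principle (Trevisan, 2016, Theorem 2.5) states the following. If a weakly continuous curve of probability measures solves a Fokker–Planck equation whose coefficients are integrable along the curve, then it is the curve of marginals of a solution to the associated martingale problem.

The curve $(p_s)_{0\le s\le t}$, with $p_0=\mu$, solves the Fokker–Planck equation of (2.3). The integrability condition follows from (A.1), so $\tilde X$ exists. On each interval $[r,t]$ with $r>0$, the noise is additive and the drift is locally Lipschitz with linear growth. The solution is thus pathwise unique there, and it is a $C^1$ function of its initial value.

Let $J_s$ now be the Jacobian of $\tilde X_t$ with respect to $\tilde X_s$ with the noise held fixed, and put $q(s)=\mathbb E\,\mathrm{tr}\{\nabla m_t(\tilde X_t)J_s\}$. Calculation (B.1) holds with an extra factor $1-\lambda_u^2$. Therefore
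$$q(s)\le\frac{M(t)}t\,\omega(s),\qquad \omega(s)=\exp\int_s^t\frac{1-\lambda_u^2}{2u}\,du\le\sqrt{t/s}.\tag{B.6}$$

**The identity.** Put $\bar\theta=m_t(\tilde X_t)$. The output of the sampler is conditionally independent of $\theta$ given $Y_t$, and $\mathbb E\langle m_t(Y_t),Y_t\rangle=\mathbb E|\theta|^2$. Hence
$$D_\lambda(t)=2\,\mathbb E\langle\bar\theta,\tilde X_t-\tilde X_0\rangle.\tag{B.7}$$
We treat the drift and the noise in $\tilde X_t-\tilde X_r$ separately.

For the drift, condition on the noise after time $s$, which is independent of $\tilde X_s\sim p_s$. Then (A.2) gives $2\,\mathbb E\langle\bar\theta,v_s(\tilde X_s)\rangle=q(s)$. Its integrability conditions hold for almost every noise path, by Fubini's theorem.

For the noise, let $\zeta=\int_r^t\lambda_s\,dB_s$ and $\gamma_u=\int_r^u\lambda_s^2ds$. We may assume $\gamma_t>0$, since otherwise $\zeta=0$. The process $\int_r^u\lambda_s\,dB_s-(\gamma_u/\gamma_t)\zeta$ is independent of $\zeta$. Holding this process and $\tilde X_r$ fixed, the Jacobian of $\tilde X_t$ with respect to $\zeta$ is $\gamma_t^{-1}\int_r^t\lambda_s^2J_s\,ds$. Gaussian integration by parts gives
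$$\mathbb E\langle\bar\theta,\zeta\rangle=\int_r^t\lambda_s^2\,q(s)\,ds .$$

Add the two contributions and let $r\downarrow0$, noting that $\tilde X_r\to\tilde X_0$ in $L^2$. By (B.7),
$$D_\lambda(t)=\int_0^t(1+\lambda_s^2)\,q(s)\,ds .$$

**Conclusion.** We have $(s\omega(s))'=\frac12(1+\lambda_s^2)\omega(s)$ almost everywhere, and $s\omega(s)\to0$ as $s\downarrow0$. So (B.6) gives $D_\lambda(t)\le2M(t)$.

Equality is immediate for a point mass and for $\lambda=1$ almost everywhere. Otherwise, $\lambda<1$ on a set of positive measure in some interval $(s_0,t)$ with $s_0>0$. The linearized flow preserves $E$, on which every $\nabla m_u$ is positive definite. Hence the first inequality in (B.6) is strict for all $s\le s_0$. ∎

## Appendix C. Proofs of Theorem 3.1 and Corollary 3.1

### C.1 Proof of Theorem 3.1

Both sides are sums over the coordinates of $h$. Both are also continuous in $h\in L^2(\mu)$, because $X_0\sim\mu$. We may therefore take $h$ to be scalar and bounded.

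Let $\tau=(1+\delta)t$ and $Y_s=\theta+B_s$. Define
$$g(y)=\mathbb E[h(\theta)\mid Y_\tau=y],\qquad g_s=g*\phi_{\tau-s}\quad(0\le s<\tau).$$
Then $\partial_sg_s=-\frac12\Delta g_s$, and the derivatives of $g_s$ are bounded for $s\le t$. Put
$$a(s)=\mathbb E|\nabla g_s(Y_s)|^2,\qquad b(s)=\mathbb E\|\nabla^2g_s(Y_s)\|_F^2 .$$
Both $g_s(Y_s)$ and $\nabla g_s(Y_s)$ are martingales in the filtration generated by $\theta$ and $B$. Itô's isometry gives $a'=b$ and
$$M_h(\tau)=\beta^2+W,\qquad \beta=\|h(\theta)-g_0(\theta)\|_2,\qquad W=\int_0^\tau a(s)\,ds.\tag{C.1}$$

**Change along the flow.** By (1.1), $\frac d{ds}g_s(X_s)=-\frac12\mathcal L_s(X_s)$, where $\mathcal L_s=\Delta g_s+\langle\nabla\log p_s,\nabla g_s\rangle$. Moreover,
$$\mathcal L_s(Y_s)=\mathbb E\big[\Delta g_s(Y_s)-\langle B_s,\nabla g_s(Y_s)\rangle/s\ \big|\ Y_s\big].$$
For a standard Gaussian $Z$ and a bounded smooth field $f$ with bounded derivatives, the second-order Stein identity reads
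$$\mathbb E\{\mathrm{div}f(Z)-\langle Z,f(Z)\rangle\}^2=\mathbb E|f(Z)|^2+\mathbb E\,\mathrm{tr}\{(\nabla f(Z))^2\}$$
(Stein, 1981; Bellec and Zhang, 2021). Apply it conditionally on $\theta$, with $f(z)=\nabla g_s(\theta+\sqrt s\,z)/\sqrt s$. Jensen's inequality then gives $\mathbb E\mathcal L_s(Y_s)^2\le b(s)+a(s)/s$. Since $X_s$ and $Y_s$ have the same law,
$$\|g_t(Y_t)-g_0(X_0)\|_2\le\frac12\int_0^t\Big(\sqrt{b(s)}+\sqrt{a(s)/s}\Big)ds.\tag{C.2}$$

The function $a$ is nondecreasing, so $a(s)\le W/(\tau-s)$. Integration by parts also gives
$$\int_0^t(\tau-s)b(s)\,ds\le(\tau-t)a(t)+\int_0^ta(s)\,ds\le W .$$
Set $\ell^2=\int_0^t(\tau-s)^{-1}ds=\log(1+1/\delta)$. By Cauchy–Schwarz, $\int_0^t\sqrt b\le\ell\sqrt W$. Also,
$$\int_0^t\sqrt{a(s)/s}\,ds\le\sqrt W\int_0^\tau\frac{ds}{\sqrt{s(\tau-s)}}=\pi\sqrt W .$$
Thus the right side of (C.2) is at most $(\pi+\ell)\sqrt W/2$.

**Conclusion.** The martingale property gives $\|h(\theta)-g_t(Y_t)\|_2\le\sqrt{M_h(\tau)}$. Since $X_0\sim\mu$, we have $\|g_0(X_0)-h(X_0)\|_2=\beta$. The triangle inequality, (C.1) and Cauchy–Schwarz yield
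$$\sqrt{D_h(t)}\le\sqrt{M_h(\tau)}+\beta+\frac{\pi+\ell}2\sqrt W\le\Big(1+\sqrt{1+(\pi+\ell)^2/4}\Big)\sqrt{M_h(\tau)} .$$
The last coefficient is at most $1+\sqrt{1+\pi^2/4}+\ell/2\le3+\ell/2$. ∎

### C.2 Proof of Corollary 3.1

The output is a fixed function of the noisy input. By data processing and the triangle inequality, it suffices to treat $\mu_0=\mu_1$.

Draw $\theta\sim\mu$ together with its component label. Put $f=w\,d\mu_1/d\mu$ and $h=\mathbf 1\{f>1/2\}$, and write $e=e((1+\delta)t)$. The Bayes error for the label given $\theta$ is $e_0=\mathbb E|f(\theta)-h(\theta)|$, and $e_0\le e$. Estimating $h(\theta)$ by the Bayes classifier based on $Y_{(1+\delta)t}$ shows that
$$M_h((1+\delta)t)\le e_0+e\le2e .$$

For every Borel set $A$,
$$w\{\nu(A)-\mu_1(A)\}=\mathbb E\big[\{f(\theta)-f(X_0)\}\mathbf 1_A(X_0)\big].$$
The difference $f(\theta)-f(X_0)$ has mean zero, and $h$ takes values in $\{0,1\}$. Therefore
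$$2w\,\mathrm{TV}(\nu,\mu_1)\le\mathbb E|f(\theta)-f(X_0)|\le2e_0+D_h(t)\le2e+2c(\delta)e,$$
where the last step uses Theorem 3.1. ∎

## Appendix D. Proof of Theorem 3.2

The upper bound is Theorem 3.1. For the lower bound, rescale so that $t=1$, and take $\delta\le1$.

### D.1 The Prior

Fix an integer $K\ge2$. For $1\le k\le K$ and $0\le s\le2$, define
$$e_k(x)=\sqrt2\cos kx,\qquad \sigma_k^2(s)=k^3e^{-k^2(1-s)},\qquad S(s)=\sum_k\sigma_k^2(s).$$
Let $\mathcal H=\{u\in\mathbb R^K:\sum_ku_k=0\}$. Draw $u=Au^\circ$, where $A>0$ and $u^\circ$ has a fixed, smooth, compactly supported density on $\mathcal H$ with finite Fisher information. Put
$$f_{s,u}(x)=1+n^{-1/2}\sum_k\frac{u_k}{\sigma_k(s)}e_k(x).$$
For $n$ large enough, $f_{s,u}\ge1/2$ throughout.

Given $u$, let $\theta_1,\dots,\theta_n$ be independent with density $f_{0,u}/(2\pi N)$ on $[0,2\pi N)$, where $N$ is an integer. The prior $\mu$ is the resulting marginal law of $\theta$. Convolution with $N(0,s)$ multiplies $e_k$ by $e^{-k^2s/2}=\sigma_k(0)/\sigma_k(s)$. Hence, given $u$, the coordinates of $Y_s$ modulo $2\pi$ are independent with density $f_{s,u}$ relative to the uniform law.

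Define
$$z_k(s,x)=\frac{\sigma_k(s)}{\sqrt n}\sum_{i=1}^ne_k(x_i),\qquad H(s,x)=\sum_kk^{-2}z_k(s,x),\qquad h=H(0,\cdot).$$
With $K$ fixed, we let $N\to\infty$, then $n\to\infty$, then $A\to\infty$. A family of random variables $\varepsilon_s$ is called *negligible* if $\int_0^1\|\varepsilon_s\|_2\,ds\to0$ in this order. Constants in $O(\cdot)$ may depend on $K$ and $A$, but not on $s$, $n$ or $N$.

Orthonormality of the $e_k$ gives
$$\mathbb E[z(s,Y_s)\mid u]=u,\qquad \mathrm{Cov}(z(s,Y_s)\mid u)=\mathrm{diag}(\sigma_k^2(s))+O(n^{-1/2}).\tag{D.1}$$
At $x=Y_s$, the following also hold with errors $O(n^{-1/2})$ in $L^2$:
$$\frac1n\sum_ie_k(x_i)e_l(x_i)\approx\mathbf 1\{k=l\},\qquad \frac1n\sum_ie_k'(x_i)e_l'(x_i)\approx k^2\mathbf 1\{k=l\}.\tag{D.2}$$

### D.2 Motion of the Fourier Coefficients

Let $\psi_s(x)=\mathbb E_u\prod_if_{s,u}(x_i)$, a positive periodic function. We first show that
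$$\nabla\log p_s(Y_s)-\nabla\log\psi_s(Y_s)\quad\text{is negligible.}\tag{D.3}$$
The prior has density $(2\pi N)^{-n}\psi_0$ on the cube $[0,2\pi N)^n$, and $\psi_s=\psi_0*\phi_s$. Fix $n$ and $s>0$, and consider points at distance at least $\sqrt N$ from the complement of the cube. At such points, $(2\pi N)^np_s-\psi_s$ and its gradient tend uniformly to zero as $N\to\infty$. The observation $Y_s$ is such a point with probability tending to one.

The first score in (D.3) equals $-\mathbb E[Z\mid Y_s]/\sqrt s$, so it is bounded in $L^4$ uniformly in $N$. The second score is bounded uniformly in $N$ and $s$. The difference thus tends to zero in $L^2$. Dominated convergence in $s$, using (A.1), proves (D.3).

Let $\bar u(s,x)$ be the posterior mean of $u$ given that $Y_s=x$ modulo $2\pi$. Differentiating $\psi_s$ gives, uniformly in $x$,
$$\partial_i\log\psi_s(x)=n^{-1/2}\sum_l\frac{\bar u_l(s,x)}{\sigma_l(s)}e_l'(x_i)+O(n^{-1}).$$
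By (D.2), at $x=Y_s$ we obtain $\langle\nabla z_k,\nabla\log\psi_s\rangle=k^2\bar u_k+O(n^{-1/2})$ in $L^2$. Also, $\partial_sz_k=k^2z_k/2$ and $|\nabla z_k|\le\sqrt2\,k\sigma_k$. Since $X_s$ has the law of $Y_s$, (1.1) and (D.3) give
$$\frac d{ds}z_k(s,X_s)=\frac{k^2}2(z_k-\bar u_k)(s,X_s)+\text{negligible}.\tag{D.4}$$

### D.3 A Single Residual Drives the Flow

Let $\mathcal J(u)=\sum_i\log f_{s,u}(x_i)$ be the log likelihood. Expanding $1/f_{s,u}$ and using (D.2), at $x=Y_s$ we have
$$\partial_{u_k}\mathcal J(u)=\frac{z_k-u_k}{\sigma_k^2}+O(n^{-1/2})\quad\text{in }L^2 .$$
We now integrate by parts in the posterior, as in the van Trees inequality (Gill and Levit, 1995). Let $\rho_A$ be the density of $u$ on $\mathcal H$, and let $P$ be the orthogonal projection onto $\mathcal H$. The posterior density is proportional to $\rho_Ae^{\mathcal J}$, so it is smooth and compactly supported. Hence
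$$P\,\mathbb E[\nabla\mathcal J(u)\mid x]=-\mathbb E[\nabla\log\rho_A(u)\mid x].$$
The right side has $L^2$ norm at most $A^{-1}$ times a constant depending only on the law of $u^\circ$.

It follows that $\sigma_k^{-2}(z_k-\bar u_k)=\eta+\text{negligible}$, for a scalar $\eta$ that does not depend on $k$. Multiply by $\sigma_k^2$, sum over $k$, and use $\sum_k\bar u_k=0$. This identifies $\eta$ and gives
$$z_k-\bar u_k=\frac{\sigma_k^2}{S}\sum_jz_j+\text{negligible}.\tag{D.5}$$

Define $\xi(s)=S(s)^{-1/2}\sum_kz_k(s,X_s)$. Since $S'=\sum_kk^2\sigma_k^2$, equations (D.4) and (D.5) show that $\xi'$ is negligible. Hence $\sup_{s\le1}\|\xi(s)-\xi(1)\|_2\to0$. By (D.1) and $\sum_ku_k=0$, we also have $\|\xi(1)\|_2\to1$.

Finally, (D.4) and $\sum_k\bar u_k=0$ give
$$\frac d{ds}H(s,X_s)=\frac12\sqrt{S(s)}\,\xi(s)+\text{negligible}.$$
Integrating over $[0,1]$,
$$\|H(1,Y_1)-h(X_0)\|_2\to\Gamma_K:=\frac12\int_0^1\sqrt{S(s)}\,ds.\tag{D.6}$$

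### D.4 Conclusion

By (D.1), for $0\le s\le2$,
$$\Big\|H(s,Y_s)-\sum_kk^{-2}u_k\Big\|_2^2\to\sum_{k\le K}k^{-1}e^{-k^2(1-s)} .$$
This limit is less than 1 at $s=0$, at most $1+\log K$ at $s=1$, and at most $e^{K^2\delta}(1+\log K)$ at $s=1+\delta$. Use $H(1+\delta,Y_{1+\delta})$ as an estimator of $h(\theta)$, and apply the triangle inequality together with (D.6). We obtain
$$\limsup\sqrt{M_h(1+\delta)}\le e^{K^2\delta/2}\sqrt{1+\log K}+1,$$
$$\liminf\sqrt{D_h(1)}\ge\Gamma_K-\sqrt{1+\log K}-1 .$$

It remains to estimate $\Gamma_K$. As $K\to\infty$, uniformly over $K^{-2}\log K\le r\le1/\log K$,
$$r^2S(1-r)=\sqrt r\sum_{k\le K}(k\sqrt r)^3e^{-(k\sqrt r)^2}\to\int_0^\infty x^3e^{-x^2}dx=\frac12 .$$
Indeed, this is a Riemann sum whose mesh tends to zero and whose upper limit tends to infinity. Hence
$$\Gamma_K\ge\frac{1-o(1)}{2\sqrt2}\log\frac{K^2}{\log^2K}=(1-o(1))\frac{\log K}{\sqrt2}.$$
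Choose $K=\lfloor\{\delta\log(1/\delta)\}^{-1/2}\rfloor$. Then $K^2\delta\to0$ and $\log K\sim\frac12\log(1/\delta)$. For sufficiently large $A$, $n$ and $N$, chosen in that order,
$$\frac{D_h(1)}{M_h(1+\delta)}\ge(1-o(1))\frac{\log K}2=\Big(\frac14-o(1)\Big)\log\frac1\delta .$$
This completes the proof of Theorem 3.2. ∎
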